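\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{terminology}{Terminology}
\newtheorem*{construction}{Construction}

\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{\mathbf{#1}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\csum}{\oplus_{\sf c}}
\newcommand{\gsum}{\oplus_{\sf g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}

\title{Realizability subtoposes and the constructive failure of Hilbert's basis theorem}
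\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1974, Richman and Seidenberg introduced the notion of a Noetherian ring that is now standard in constructive algebra, and proved Hilbert's basis theorem for coherent Noetherian rings.
In this article, we show that coherence cannot be dropped.
We build a computable commutative ring $R$ in which every computably bounded chain of finitely generated ideals has two equal consecutive terms, although $R[X]$ has a computable strictly ascending chain.
Passing to the subtoposes given by oracles for total computability, we deduce that the basis theorem for countable discrete rings follows neither from $\pr{WLEM}$ nor from $\pr{MP}+\pr{LLPO}$, whereas it does follow from $\pr{LPO}$.
It also fails in the effective topos and in an $\om$-model of ${\sf WKL}_0$.
\end{abstract}

\maketitle

\section{Introduction}

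\subsection{Summary}
Hilbert's basis theorem says that $R[X]$ is Noetherian whenever $R$ is.
To read it constructively, one must first decide what ``Noetherian'' means, since even for the field with two elements one cannot prove that every ideal is finitely generated.
Richman \cite{Ric74} and Seidenberg \cite{Sei74} proposed the following definition, which is also that of the textbook \cite{MRR88}:
a ring is {\bf Noetherian} if, for every chain $I_0\subseteq I_1\subseteq\cdots$ of ideals given by finite lists of generators, there is $n$ with $I_n=I_{n+1}$.

With this definition, the basis theorem is known constructively under the additional hypothesis that $R$ is {\em coherent}, that is, its finitely generated ideals are finitely presented; see \cite[Chapter VIII]{MRR88}.
Classically, this hypothesis is redundant.
As far as we know, it has remained open whether it is redundant constructively.
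The other constructive basis theorems either keep a hypothesis of this kind, as in Perdry \cite{Per04} and Perdry--Schuster \cite{PeSc11}, or strengthen the chain condition, as in Tennenbaum \cite{Ten73} and Coquand--Persson \cite{CoPe99}.

We answer this question in the negative.
Our guide is the method of Kajikawa--Kaku--Kihara--Nakata \cite{KKKN}, who separated logical principles by adapting the work of Lee--van Oosten \cite{LvO13} and Kihara \cite{Kih23} to total computability.
We take two points from them.
\begin{enumerate}
\item[A.] A logical principle can be treated as an oracle, and the oracle yields a sheaf subtopos in which the principle holds.
An unprovability problem thus becomes a problem about oracle computations.
\item[B.] A {\em total} computation halts whatever the oracle answers.
If the oracle has finitely many possible answers, every function computed in this way therefore has a computable bound \cite[Lemma 5.3]{KKKN}.
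This applies even to the oracle for the weak law of excluded middle.
A related phenomenon is known from monotone modified realizability \cite[Chapter 7]{Koh08}.
\end{enumerate}

We recall the principles involved; here $\alpha$ ranges over $2^\N$, and $p$ over propositions.
\begin{align*}
\pr{LPO}&\colon\ \exists n\,\alpha(n)=1\ \lor\ \forall n\,\alpha(n)=0,
&\pr{WLPO}&\colon\ \neg\forall n\,\alpha(n)=0\ \lor\ \forall n\,\alpha(n)=0,\\
\pr{MP}&\colon\ \neg\forall n\,\alpha(n)=0\to\exists n\,\alpha(n)=1,
&\pr{WLEM}&\colon\ \neg p\lor\neg\neg p.
\end{align*}
We write $\pr{LEM}$ for excluded middle, $\pr{LLPO}$ for de Morgan's law for $\Sigma^0_1$ formulas, $\pr{DC}$ for dependent choice, and $\pr{CT}_0$ for Church's thesis.
The hierarchies $\pr{WLEM}_n$, $\pr{LLPO}_n$ and $\pr{MP}^\lor_n$ ($2\leq n\leq\om$) are defined in \cite[Section 7]{KKKN}.
Each becomes weaker as $n$ grows, and the first two begin with $\pr{WLEM}$ and $\pr{LLPO}$.
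We have
\begin{equation}\label{eq:implications}\tag{$\star$}
\pr{WLEM}\Rightarrow\pr{WLPO}\Rightarrow\pr{LLPO}\Rightarrow\pr{MP}^\lor_2,
\qquad
\pr{LEM}\Rightarrow\pr{LPO}\Leftrightarrow\pr{WLPO}+\pr{MP}.
\end{equation}

Call a ring {\em countable discrete} if its underlying set is a decidable subset of $\N$.
Let $\pr{HBT}$ be the statement that $R[X]$ is Noetherian for every countable discrete commutative Noetherian ring $R$.

\begin{theorem}\label{thm:main}
Over any computable field there is a computable commutative algebra $R$ with the following property.
Each of the theories below holds in a nondegenerate topos in which $R$ is Noetherian and $R[X]$ has an infinite strictly ascending chain of finitely generated ideals.
\begin{enumerate}
\item $\pr{DC}+\pr{MP}+\pr{CT}_0$.
\item $\pr{WLEM}$.
\item $\pr{MP}+\pr{LLPO}+\pr{WLEM}_3$.
\end{enumerate}
Moreover, let $\Gamma$ be any set of principles taken from $\pr{LEM}$, $\pr{LPO}$, $\pr{WLPO}$, $\pr{MP}$ and the three hierarchies.
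Over intuitionistic higher-order arithmetic, $\Gamma$ proves $\pr{HBT}$ if and only if it proves $\pr{LPO}$.
\end{theorem}

By (1), the basis theorem without coherence is unprovable in Bishop-style mathematics, even for rings with decidable equality.

\begin{remark}
There is also a consequence for classical reverse mathematics.
Simpson \cite{Sim88} showed that the basis theorem for polynomial rings over countable {\em fields} is equivalent to the well-foundedness of $\om^\om$, so it is true in every $\om$-model.
For countable {\em rings}, read ``Noetherian'' as the absence of an infinite strictly ascending sequence of ideals, as in Conidis \cite{Con10}.
We show that the basis theorem then fails in an $\om$-model of ${\sf WKL}_0$ (Theorem \ref{thm:wkl}).
\end{remark}

Points A.\ and B.\ tell us what to build.
The ring must look Noetherian not only to computable chains, but to all chains that have a computable bound.
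The construction of such a ring is the new part of this article.
Once it is available, (1) needs only Kleene realizability.
For (2), totality is essential: over the effective topos, the same oracle yields the classical topos of sets.

\subsection{Contents}
Section \ref{sec:blocks} develops the algebra.
In Section \ref{sec:ring}, we build the ring by a finite injury argument.
In Section \ref{sec:realizability}, we interpret it in the subtoposes and prove the main theorem.

For background, see \cite{Soa87} on computability, \cite{Eis95} on commutative algebra, and \cite{vO08} on realizability.
Our meta-logic is classical.
All rings are commutative and unital, and $k$ is a fixed computable field.

\section{Pauses and Blocks}\label{sec:blocks}

\subsection{Pauses}

\begin{definition}
Let $\alpha$ be a finite or infinite sequence of finite lists of elements of a module.
We write $\gen{\alpha}$ for the submodule generated by all entries of these lists.
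\begin{itemize}
\item $\alpha$ {\bf pauses at} $j$ if $0<j<|\alpha|$ and $\gen{\alpha\upto j}=\gen{\alpha\upto(j+1)}$.
It {\em pauses} if it pauses at some $j$.
\item $\alpha$ pauses {\em modulo} a submodule $T$ if its image in the quotient by $T$ pauses.
\end{itemize}
\end{definition}

Thus a ring is Noetherian if and only if every infinite sequence of lists of its elements pauses.
Pauses are preserved by ring homomorphisms.

Our ring will have the form $A\ltimes M$, where $M$ is an $A$-module.
This is Nagata's idealization: the group $A\oplus M$ with the product $(a,m)(a',m')=(aa',am'+a'm)$.
To make a chain pause, we wait until it contains a suitable element, and some time later we make the parts of the ring built in the meantime divisible by that element.
The difficulty is to keep a chain in $M[X]$ strictly ascending while doing so.
We first introduce the invariant that guarantees this.

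\subsection{Blocks}
Let $B$ be a polynomial ring over $k$ in finitely many variables, and let $D\geq1$.
Consider a triple $P=(Y,M,f)$, where $Y$ is a finite set of further variables, $M$ is a finitely generated $B[Y]$-module, and $f=(f_i)_{i<t}$ is a finite list in $M[X]$.

\begin{terminology}~
\begin{itemize}
\item A {\bf probe} is a $B$-linear map $\lambda\colon M\to B[X^D]$ that vanishes on $(Y)^NM$ for some $N$.
\item We extend a probe to $M[X]$ by $\lambda(\sum_im_iX^i)=\sum_i\lambda(m_i)X^i$.
\item A probe $\lambda$ {\bf annihilates} $g\in M[X]$ if $\lambda(ag)=0$ for all $a\in B[Y]$.
\end{itemize}
\end{terminology}

\begin{definition}
The triple $P$ is a {\bf $(B,D)$-block} if the following hold.
\begin{itemize}
\item[(B1)] For each $i<t$, some probe $\lambda$ annihilates $f_0,\dots,f_{i-1}$ and satisfies $\lambda(f_i)\neq0$.
\item[(B2)] For each nonzero $m\in M$, some probe $\lambda$ annihilates every $f_i$ and satisfies $\lambda(m)\neq0$.
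\end{itemize}
An {\bf embedding} $(Y,M,f)\to(Y',M',f')$ consists of an injective $B$-algebra map $\iota\colon B[Y]\to B[Y']$ with $\iota(Y)\subseteq(Y')$, and an injective $\iota$-semilinear map $M\to M'$ that sends $f$ to an initial segment of $f'$.
\end{definition}

\begin{obs}\label{obs:block}
Let $(Y,M,f)$ be a $(B,D)$-block.
\begin{enumerate}
\item By {\rm(B1)}, no $f_i$ lies in the $B[Y][X]$-submodule generated by $f_0,\dots,f_{i-1}$.
\item By {\rm(B2)}, $M$ is torsion-free over $B$.
\item The triple is also a $(B,d)$-block for every divisor $d$ of $D$.
\end{enumerate}
\end{obs}

\begin{example}
The {\em empty block} has $Y=\emptyset$, $M=0$ and the empty list.
The {\em basic block} has $Y=\emptyset$, $M=Be_0\oplus Be_1$ and the single polynomial $e_0+e_1X^D$.
For (B1), use the probe $e_0\mapsto1$, $e_1\mapsto0$.
For (B2), use the injective probe $e_0\mapsto-X^D$, $e_1\mapsto1$.
\end{example}

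\begin{remark}[Effectivity]
Modules are always given by finite presentations.
Over a polynomial ring with a computable coefficient field, Gr\"obner bases decide membership in a finitely generated submodule, and compute intersections and saturations \cite[Chapter 15]{Eis95}.
A probe is specified by $N$ and its values on the products of the generators of $M$ with the monomials of degree less than $N$.
Whether such data define a probe, and whether it annihilates a given polynomial, amounts to finitely many equations.
So the probes in (B2) can be found by search, and all constructions in this section are effective.
\end{remark}

\subsection{Sums of blocks}
A block can be attached to another in two ways.

\begin{definition}
Let $P_0=(Y_0,M_0,f)$ be a $(B,D)$-block, and let $P_1=(Y_1,M_1,g)$, where $Y_0\cap Y_1=\emptyset$.
Both sums below have the variables $Y_0\cup Y_1$, and their list is $f$ followed by $g$.
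\begin{itemize}
\item If $P_1$ is a $(B,D)$-block, the {\bf closed sum} $P_0\csum P_1$ has the module $M_0[Y_1]\oplus M_1$, where $Y_0$ acts as zero on $M_1$.
\item If $P_1$ is a $(B[Y_0],D)$-block, the {\bf generic sum} $P_0\gsum P_1$ has the module $M_0\oplus M_1$, where $Y_1$ acts as zero on $M_0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sum}
Both sums are $(B,D)$-blocks.
For either sum, an embedding $P_1\to P_1'$ induces an embedding of the sums.
\end{lemma}

\begin{proof}
A probe on one summand, extended by zero, annihilates all polynomials in the other summand.
So it suffices to check (B1) and (B2) on each summand.

{\em Closed sum.}
\begin{itemize}
\item On $M_0[Y_1]$, take the coefficient of a monomial in $Y_1$ and then apply a probe $\lambda$ of $P_0$.
This is a probe, and it annihilates $f_i$ whenever $\lambda$ does.
For (B1), use the monomial $1$.
For (B2), use a monomial that occurs in the given element.
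\item On $M_1$, use the probes of $P_1$.
\item An embedding induces the ring map $B[Y_0]\otimes_B\iota$, which is injective.
On the first summand it induces $M_0\otimes_B\iota$.
This map is injective after tensoring with $\Frac B$, and its domain is $B$-torsion-free, so it is injective.
\end{itemize}

{\em Generic sum.}
\begin{itemize}
\item On $M_0$, use the probes of $P_0$.
\item On $M_1$, apply a probe $\mu\colon M_1\to B[Y_0][X^D]$ of $P_1$ and then take the coefficient of a monomial $c$ in $Y_0$.
As $\mu$ is $B[Y_0]$-linear, the result vanishes on $(Y_0)^{\deg c+1}M_1$, so it is a probe over $B$.
It annihilates whatever $\mu$ annihilates.
Any given nonzero value of $\mu$ has a nonzero coefficient at some $c$.
\item For an embedding, keep the ring map $\iota$ and use the identity on $M_0$.
The latter is semilinear because $\iota(Y_1)\subseteq(Y_1')$.\qedhere
\end{itemize}
\end{proof}

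\subsection{Dilation and absorption}
Our first operation, an affine blow-up, makes the variables of a block divisible by a given scalar.

\begin{lemma}[Dilation]\label{lem:dilation}
Let $P=(Z,M,f)$ be a $(B,D)$-block, and let $0\neq\beta\in B$.
Then $P$ embeds into a $(B,D)$-block with variables $Z'=\{z':z\in Z\}$ via the ring map $z\mapsto\beta z'$.
\end{lemma}

\begin{proof}
Since $M$ is torsion-free over $B$, we have $M\subseteq M[1/\beta]$.
Let $z'$ act on $M[1/\beta]$ as $z/\beta$, let $M'$ be the $B[Z']$-submodule generated by $M$, and keep the list $f$.
A presentation of $M'$ is computable, since it is the quotient of $B[Z']\otimes_{B[Z]}M$ by its $\beta$-power torsion.

{\em Verification:}
Let $\lambda$ be a probe of $P$ that vanishes on $(Z)^NM$, and extend it to $M[1/\beta]$.
Then $\beta^N\lambda$ maps $M'$ into $B[X^D]$ and vanishes on $(Z')^NM'$.
It annihilates $f_i$ whenever $\lambda$ does.
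This gives (B1).
It also gives (B2), since every nonzero element of $M'$ becomes a nonzero element of $M$ when multiplied by a large power of $\beta$.
\end{proof}

The second operation makes the whole module of a later block divisible by each of finitely many given elements.
It is crucial that the number $D'$ below is fixed {\em before} the later block is known.
The proof uses two classical devices, Macaulay's inverse systems and Kronecker's substitution.

\begin{lemma}[Absorption]\label{lem:absorption}
Let $P_0=(Y_0,M_0,f)$ be a $(B,D)$-block, and let $b_1,\dots,b_r\in M_0$ be nonzero.
One can compute a multiple $D'$ of $D$ with the following property.
For every $(B,D')$-block $P_1=(Y_1,M_1,g)$, one can compute an embedding of $P_0\csum P_1$ into a $(B,D)$-block $(Y',M',f')$ under which
\[M_1\subseteq B[Y']\,b_i\qquad\text{for each }i=1,\dots,r.\]
\end{lemma}

\begin{proof}
{\em Choice of $D'$.}
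\begin{itemize}
\item By (B2), choose probes $\lambda_i$ that annihilate all members of $f$ and satisfy $\lambda_i(b_i)\neq0$.
\item Let $c_i$ be a monomial in $Y_0$ of largest degree with $\lambda_i(c_ib_i)\neq0$, and replace $\lambda_i$ by $m\mapsto\lambda_i(c_im)$.
Then multiply each $\lambda_i$ by the product of the values $\lambda_j(b_j)$ for $j\neq i$.
\item The new probes still annihilate all members of $f$.
There is now a single nonzero $p\in B[X^D]$ with
\[\lambda_i(cb_i)=c(0)\,p\qquad\text{for all $i$ and all $c\in B[Y_0]$,}\]
where $c(0)\in B$ is the constant term.
\item Fix $N$ such that every $\lambda_i$ vanishes on $(Y_0)^NM_0$.
Each $\lambda_i(M_0)$ is a finitely generated $B$-module.
So we can take a multiple $D'$ of $D$ that exceeds the degree of every value of every $\lambda_i$ on $M_0$.
\end{itemize}

{\em Construction.}
Let $V=\{q\in B[X^D]:\deg q<D'\}$.
Let $W$ be the set of $B$-linear maps $\phi\colon B[Y_0]\to V$ that vanish on $(Y_0)^N$.
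This is a free $B$-module of finite rank, and a $B[Y_0]$-module via $(a\phi)(c)=\phi(ac)$.
Define $B[Y_0]$-linear maps $\pi_i\colon M_0\to W$ and an element $w\in W$ by
\[\pi_i(m)(c)=\lambda_i(cm),\qquad w(c)=c(0)\,p.\]
Then $\pi_i(b_i)=w$ and $Y_0w=0$.

Given $P_1$, let $e_1,\dots,e_u$ generate $M_1$ over $B[Y_1]$, and put
\[M'=M_0[Y_1]\oplus(W\otimes_BM_1).\]
On the second summand, $Y_0$ acts through $W$ and $Y_1$ acts through $M_1$.
Let $Y'$ consist of $Y_0$, $Y_1$ and new variables $z_{ij}$ ($1\leq i\leq r$, $1\leq j\leq u$).
The variable $z_{ij}$ acts as zero on the second summand, and on the first by
\[z_{ij}(am)=\pi_i(m)\otimes ae_j\qquad(a\in B[Y_1],\ m\in M_0).\]
These operators are $B[Y_0,Y_1]$-linear, and the product of any two is zero.
Hence $M'$ is a finitely generated $B[Y']$-module.

Map $M_0[Y_1]\oplus M_1$ to $M'$ by $(v,m)\mapsto(v,w\otimes m)$.
This is $B[Y_0,Y_1]$-linear because $Y_0w=0$.
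Let $f'$ be the image of the list of $P_0\csum P_1$.
Since $z_{ij}b_i=w\otimes e_j$, the image of $M_1$ lies in $B[Y']b_i$ for each $i$.

\medskip
{\em Verification:}
The second summand is a submodule, and the quotient by it is $M_0[Y_1]$ with the $z_{ij}$ acting as zero.
So the probes on $M_0[Y_1]$ from Lemma \ref{lem:sum} give probes on $M'$.
They witness (B1) for the members of $f$, and (B2) for all elements with a nonzero first component.

For the remaining cases, let $c$ be a monomial in $Y_0$, and let $\mu\colon M_1\to B[X^{D'}]$ be a probe of $P_1$.
Define $\nu_{c,\mu}\colon M'\to B[X^D]$ to be zero on the first summand, and put
\[\nu_{c,\mu}(\phi\otimes m)=\phi(c)\,\mu(m).\]
\begin{itemize}
\item {\em It is a probe.}
Suppose that $\mu$ vanishes on $(Y_1)^{N_1}M_1$.
Then $\nu_{c,\mu}$ vanishes on $xM'$ for every monomial $x$ that has degree at least $N$ in $Y_0$, or at least $N_1$ in $Y_1$, or at least $2$ in the $z_{ij}$.
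\item {\em It annihilates each member $f_l$ of $f$.}
Only monomials with exactly one factor $z_{ij}$ need checking.
For $a_0\in B[Y_0]$ and $a_1\in B[Y_1]$, we have
\[\nu_{c,\mu}(a_0a_1z_{ij}f_l)=\lambda_i(ca_0f_l)\,\mu(a_1e_j)=0.\]
\item {\em It annihilates $w\otimes g_l$ whenever $\mu$ annihilates $g_l$.}
Indeed, $Y_0$ and the $z_{ij}$ kill $w\otimes g_l$, and for $a_1\in B[Y_1]$ we have $\nu_{c,\mu}(w\otimes a_1g_l)=w(c)\mu(a_1g_l)$.
\item {\em Injectivity and} (B1).
We have $\nu_{1,\mu}(w\otimes m)=p\,\mu(m)$.
Hence (B2) for $P_1$ shows that $m\mapsto w\otimes m$ is injective, and (B1) for $P_1$ gives (B1) for the polynomials $w\otimes g_l$.
\item (B2).
Let $0\neq v\in W\otimes_B M_1$.
Evaluation at the monomials of degree less than $N$ identifies $W\otimes_B M_1$ with a direct sum of copies of $V\otimes_B M_1$.
Choose $c$ such that the $c$-component $\sum_{d<D'}X^d\otimes m_d$ of $v$ is nonzero.
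Choose $\mu$ that annihilates all members of $g$ and does not vanish on some $m_d$.
Then
\[\nu_{c,\mu}(v)=\sum_{d<D'}X^d\mu(m_d)\neq0,\]
because the $d$th term involves only exponents congruent to $d$ modulo $D'$.\qedhere
\end{itemize}
\end{proof}

\subsection{Towers}

\begin{definition}
A {\bf tower} $\T$ consists of positive integers $D_0\mid D_1\mid\cdots$, eventually constant, and $(B_\ell,D_\ell)$-blocks $P_\ell=(Y_\ell,M_\ell,f^\ell)$ for $\ell\in\om$, all but finitely many empty.
The sets $Y_\ell$ are pairwise disjoint, and
\[B_\ell=k[Y_i: i<\ell,\ i\text{ odd}].\]
The {\bf tails} $P_{\geq\ell}=(Y_{\geq\ell},M_{\geq\ell},f^{\geq\ell})$ are empty for large $\ell$, and are defined downwards by
\[
P_{\geq\ell}=
\begin{cases}
P_\ell\csum P_{\geq\ell+1}&\text{if $\ell$ is even,}\\
P_\ell\gsum P_{\geq\ell+1}&\text{if $\ell$ is odd.}
\end{cases}
\]
We put $A_\T=k[Y_{\geq0}]$ and $R_\T=A_\T\ltimes M_{\geq0}$.
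\end{definition}

By Lemma \ref{lem:sum}, $P_{\geq\ell}$ is a $(B_\ell,D_\ell)$-block.
Its module $M_{\geq\ell}$ is a direct summand of $M_{\geq0}$, and hence an ideal of $R_\T$.

\begin{terminology}
Suppose that $P_{\geq\ell}$ embeds into a $(B_\ell,D_\ell)$-block $Q$.
To {\bf install $Q$ at level $\ell$} is to put $Q$ in place of $P_\ell$ and to make all later blocks empty.
To {\bf merge at level $\ell$} is to install $P_{\geq\ell}$ itself; this does not change the ring.
\end{terminology}

The following is immediate from the definition of the sums and Lemma \ref{lem:sum}.

\begin{obs}\label{obs:install}
Suppose that a block is installed at a level $\geq\ell$.
\begin{enumerate}
\item The blocks below $\ell$ are unchanged, and the old $P_{\geq\ell}$ embeds into the new one.
In particular, the old ring $R_\T$ embeds into the new one, and the old list $f^{\geq0}$ is an initial segment of the new one.
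\item Let $\Delta$ be the set of variables at the even levels below $\ell$, so that $A_\T=B_\ell[Y_{\geq\ell}][\Delta]$.
The induced map on $A_\T$ fixes $\Delta$ and acts on the coefficients by the embedding in {\rm(1)}.
It commutes with the retraction $A_\T\to k[Y_i:i<\ell]$ that sends $Y_{\geq\ell}$ to zero.
\item The induced map fixes the generators of $M_0,\dots,M_{\ell-1}$.
Both before and after, these and $1$ generate $R_\T/M_{\geq\ell}$ as an $A_\T$-module.
\end{enumerate}
\end{obs}

\section{Computability (The Ring)}\label{sec:ring}

Given a ring with underlying set $\om$, we code finite lists by natural numbers, so that a sequence of lists is a function $\alpha\colon\om\to\om$.
It is {\bf computably bounded} if there is a total computable $h$ with $\alpha(n)\leq h(n)$ for all $n$.
The function $\alpha$ itself need not be computable.

\begin{theorem}\label{thm:ring}
There are a computable $k$-algebra $R$ with underlying set $\om$ and a computable sequence $(f_n)_{n\in\om}$ in $R[X]$ such that:
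\begin{enumerate}
\item $f_n\notin(f_0,\dots,f_{n-1})$ for every $n$.
\item Every computably bounded sequence of lists in $R$ pauses.
\end{enumerate}
\end{theorem}

\subsection{Strategies}

\begin{construction}
We start with the tower in which all blocks are empty and all $D_\ell$ are $1$.
Each level $\ell$ has a strategy, described below.
At the beginning of stage $s$, the levels $\geq s$ are empty.
The stage has three steps.
\begin{itemize}
\item If some strategy at a level $\ell<s$ is ready to act, the least such strategy acts, and all strategies at later levels return to their initial states.
This leaves the levels $\geq s$ empty.
\item Install the basic $(B_s,D_s)$-block at level $s$.
\item Give the number $s$ to an element of the current ring that has no number yet.
One exists, because the second step adds a nonzero summand.
We choose it by dovetailing, so that every element is eventually numbered.
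\end{itemize}
Let $A$ and $R$ be the direct limits of the rings $A_\T$ and $R_\T$.
The transition maps are injective, and equality is uniformly decidable in the rings $R_\T$.
So the numbering makes $R$ a computable algebra, with a computable retraction onto its subring $A$.
The lists $f^{\geq0}$ combine to a computable infinite sequence $(f_n)$.
\end{construction}

The strategy at an odd level $\ell=2\langle e,r\rangle+1$ treats sequences of lists in $A^r$ that are bounded by the $e$th partial computable function $h=\varphi_e$.
Here a vector is coded by an $r$-tuple in $R$, via the retraction.
The strategy at an even level $\ell=2e$ treats sequences of lists in $R$ that are bounded by $h=\varphi_e$.

\begin{terminology}
A {\em node} of a strategy is a finite string $\tau$ with $\tau(i)\leq h(i)$ for all $i<|\tau|$.
A length $m\leq s$ is {\em available} at stage $s$ if $h(0),\dots,h(m-1)$ have converged, and all ring elements mentioned by nodes of length $m$ have been numbered.
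The strategies test their conditions in the current ring, where the conditions are decidable.
\end{terminology}

\medskip\noindent
\underline{Odd strategy.}
Initially $n=0$, and the strategy is ready to perform (O1).
\begin{itemize}
\item[(O1)] Merge at level $\ell$.
Let $C$ be the current ring $A_\T$, and put $B=B_{\ell+1}\subseteq C$.
For each node $\sigma$ of length $n$, let $I_\sigma$ be the submodule of $C^r$ that it generates.
\item[(O2)] From now on, the current ring $A_\T$ has the form $C[Z]$, where $Z=Y_{\geq\ell+1}$.
Let $\tau^0$ be the result of setting $Z=0$ in a node $\tau$.
Wait for an available $m>n$ such that, for every node $\tau$ of length $m$, the sequence $\tau^0$ pauses in $C^r$ at some $j\geq n$.
\item[(O3)] Choose $0\neq\beta\in B$ with the following property.
Suppose that $\tau$ is a node of length $m$, and $u\in C^r$ is a coefficient, with respect to $Z$, of a vector occurring in $\tau$.
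If $u$ is $B$-torsion modulo $I_{\tau\upto n}$, then $\beta u\in I_{\tau\upto n}$.

Dilate $P_{\geq\ell+1}$ by $\beta$ using Lemma \ref{lem:dilation}, and install the result at level $\ell+1$.
If every node of length $m$ now pauses, stop.
Otherwise, put $n=m$ and perform (O1) at once.
\end{itemize}
Only finitely many $u$ occur in (O3).
Being $B$-torsion is a membership problem over the computable field $\Frac B$, so $\beta$ can be found effectively.

\medskip\noindent
\underline{Even strategy.}
\begin{itemize}
\item[(E1)] Wait for an available $n$ such that each node $\sigma$ of length $n$ pauses or satisfies $\gen{\sigma}\cap M_{\geq\ell}\neq0$.
If all of them pause, stop.
Otherwise, choose a nonzero $b_\sigma\in\gen{\sigma}\cap M_{\geq\ell}$ for each $\sigma$ that does not pause.
Merge at level $\ell$.
Apply Lemma \ref{lem:absorption} to $P_\ell$ and the elements $b_\sigma$ to obtain $D'$, and put $D_i=D'$ for all $i>\ell$.
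\item[(E2)] Wait for an available $m>n$ such that each node of length $m$ pauses modulo $M_{\geq\ell+1}$ at some $j\geq n$.
Install at level $\ell$ the block that Lemma \ref{lem:absorption} provides for $P_\ell\csum P_{\geq\ell+1}$, and stop.
\end{itemize}
The numbers $D_i$ may be changed in (E1) because the blocks after $\ell$ are empty at that moment.
Unless the strategy is reset, $P_\ell$ and $D_{\ell+1}$ do not change while it waits in (E2).
Thus $P_{\geq\ell+1}$ is a $(B_\ell,D')$-block, as the lemma requires.

\subsection{Verification}

\begin{lemma}\label{lem:finite}
Each strategy acts finitely often.
\end{lemma}

\begin{proof}
By induction, we may pass to a stage after which no strategy below $\ell$ acts.
If $\ell$ is even, its strategy acts at most twice more.
So let $\ell$ be odd.

All further installations take place at levels $\geq\ell$.
By Observation \ref{obs:install} (2), we have $A=G[\Delta]$, where $\Delta$ is a fixed finite set and $G$ is the direct limit of the domains $B_\ell[Y_{\geq\ell}]$.
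Put $L=\Frac G$.

\medskip
{\em Claim.}
Consider one execution of (O3), a node $\tau$ of length $m$, and $I=I_{\tau\upto n}$.
If every vector occurring in $\tau$ lies in the $L[\Delta]$-span of $I$, then $\tau$ pauses after the dilation.

\medskip
Just before the dilation, $C=B[\Delta]$ and $A_\T=B[Z][\Delta]$.
Let $v=\sum_\gamma v_\gamma Z^\gamma$ occur in $\tau$, where $v_\gamma\in C^r$.
\begin{itemize}
\item Apply a $\Frac(B[Z])$-linear retraction of $L$ onto $\Frac(B[Z])$ to an expression for $v$, and clear denominators.
We obtain $qv\in I[Z]$ for some nonzero $q\in B[Z]$.
\item Let $Q$ be the quotient of $C^r/I$ by its $B$-torsion.
By comparing leading terms, $Q[Z]$ is torsion-free over $B[Z]$.
So $v$ vanishes in $Q[Z]$; that is, every $v_\gamma$ is $B$-torsion modulo $I$.
Hence $\beta v_\gamma\in I$.
\item After the dilation, $v=\sum_\gamma\beta^{|\gamma|}v_\gamma(Z')^\gamma$.
This is congruent to $v_0$ modulo the submodule generated by $I$.
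\item Therefore, over the new ring, $\gen{\tau\upto j}=\gen{\tau^0\upto j}$ whenever $n\leq j\leq m$, since both sides contain $I$.
The pause of $\tau^0$ found in (O2) is thus a pause of $\tau$.
\end{itemize}
This proves the claim.

Suppose that (O3) is executed infinitely often, with lengths $m_0<m_1<\cdots$.
Call a node of length $m_i$ a {\em survivor} if it does not pause just after the $i$th execution.
There is a survivor of each length $m_i$, since the strategy does not stop.
As pauses persist, the restriction of a survivor to a smaller length $m_i$ is a survivor.
By K\"onig's lemma, there is $\alpha$ such that every $\alpha\upto m_i$ is a survivor.
By the claim, the $L[\Delta]$-spans of the nodes $\alpha\upto m_i$ strictly increase.
This is impossible, because $L$ is a field and so $L[\Delta]^r$ is a Noetherian module.
\end{proof}

\begin{lemma}\label{lem:free}
Every computably bounded sequence of lists in $A^r$ pauses at arbitrarily large positions.
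\end{lemma}

\begin{proof}
Concatenating finitely many initial lists preserves computable boundedness, so one pause is enough.
Let $h=\varphi_e$ be a total bound, and consider the strategy at level $2\langle e,r\rangle+1$ after its last reset.

Suppose that it waits forever in (O2).
By Observation \ref{obs:install} (2), the retractions $Z\mapsto0$ combine to a single map $A\to C$.
Since $C^r$ is a Noetherian module, for each $\alpha\leq h$ the sequence $\alpha^0$ pauses at some $j\geq n$.
By compactness, one length $m$ works for all $\alpha\leq h$.
This length eventually becomes available, a contradiction.

By Lemma \ref{lem:finite}, the strategy therefore stops, and then all nodes of some length pause.
\end{proof}

\begin{lemma}\label{lem:modulo}
Suppose that, from some stage on, all installations take place at levels $\geq\ell$.
Let $T\subseteq R$ be the union of the ideals $M_{\geq\ell}$ from that stage on.
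Then every computably bounded sequence of lists in $R$ pauses modulo $T$ at arbitrarily large positions.
\end{lemma}

\begin{proof}
By Observation \ref{obs:install}, $T$ is a computably enumerable ideal, and $R/T$ is generated over $A$ by finitely many elements $u_1,\dots,u_r\in R$.
Given $x\in R$, we can therefore search for $v(x)\in A^r$ with $x-\sum_iv(x)_iu_i\in T$.
Applying the computable map $v$ to all entries of a computably bounded sequence gives a computably bounded sequence in $A^r$.
Each pause of the latter is a pause of the former modulo $T$.
Now use Lemma \ref{lem:free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
(1)
An equation $f_n=\sum_{i<n}c_if_i$ in $R[X]$ would already hold in some $R_\T[X]$.
The $f_i$ have coefficients in the square-zero ideal $M_{\geq0}$, so we could take $c_i\in A_\T[X]$.
This contradicts Observation \ref{obs:block} (1) for the block $P_{\geq0}$.

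\medskip
(2)
Let $h=\varphi_e$ be total, and consider the strategy at level $\ell=2e$ after its last reset.
\begin{itemize}
\item {\em It does not wait forever in} (E1).
By Lemma \ref{lem:modulo} for $\ell$, each $\alpha\leq h$ pauses modulo $T$ at some $j$.
So each entry of $\alpha(j)$ differs from an element of $\gen{\alpha\upto j}$ by an element of $T$.
If all these differences are zero, then $\alpha$ pauses.
Otherwise, $\gen{\alpha\upto(j+1)}\cap T\neq0$.
Either fact holds in the current ring from some stage on, and passes to longer nodes.
By compactness, the wait ends.
\item {\em It does not wait forever in} (E2).
Otherwise, all further installations take place at levels $\geq\ell+1$.
Lemma \ref{lem:modulo} for $\ell+1$ and compactness then end the wait.
\item {\em When it stops, all nodes of some length pause.}
This is clear if it stops in (E1).
Otherwise, let $\tau$ be a node of length $m$ such that $\sigma=\tau\upto n$ did not pause in (E1).
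Before the installation, there is $j\geq n$ such that the entries of $\tau(j)$ lie in $\gen{\tau\upto j}+M_{\geq\ell+1}$.
Afterwards, the old $M_{\geq\ell+1}$ consists of multiples of $b_\sigma$, and $b_\sigma\in\gen{\tau\upto j}$.
So $\tau$ pauses at $j$.
\end{itemize}
Consequently, every $\alpha\leq h$ pauses in $R$.
\end{proof}

\section{Realizability}\label{sec:realizability}

\subsection{Oracles and subtoposes}
We recall what we need from \cite[Sections 4 and 6]{KKKN}.
An {\em oracle} $F$ has a set $E\subseteq\om$ of possible answers.
To each query $q$ it assigns a possibly empty family $F_q$ of nonempty subsets of $E$.

\begin{terminology}~
\begin{itemize}
\item A {\em total tree} is a computable well-founded tree in $E^{<\om}$ in which every internal node has all its $E$-successors.
Internal nodes are computably labeled by queries, and leaves by outputs.
\item Such a tree {\em $F$-solves} $S\subseteq\om$ if it can be pruned as follows.
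We keep the root.
At each internal node that is kept, with query $q$, we keep a set of successors that belongs to $F_q$.
All leaves that are kept must have outputs in $S$.
\item A {\em potential code} is an index of a computable sequence $(\Upsilon_n)_{n\in\om}$ of total trees.
It is an {\em actual code} of $\alpha\colon\om\to\om$ if each $\Upsilon_n$ $F$-solves $\{\alpha(n)\}$.
\end{itemize}
\end{terminology}

\begin{example}
For ${\sf C}_{1/2}$, we have $E=2$, and $F_q$ consists of the singletons.
For ${\sf C}_{2/3}$, we have $E=3$, and $F_q$ consists of the two-element sets.
For $\Sigma_1\text{-}{\sf C}_{1/\om}$, we have $E=\om$; if the $q$th computably enumerable set is a singleton, it is the only member of $F_q$, and otherwise $F_q=\emptyset$.
A sum of oracles allows queries to either summand.
\end{example}

Each oracle $F$ induces a dense Lawvere--Tierney topology on Grayson's version of the modified realizability topos.
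Let $\E_F$ be its topos of sheaves, which is nondegenerate.
We use two special cases of the description of realizers for $\forall\exists$-statements.

\begin{fact}[{\cite[Sections 6.3 and 6.4]{KKKN}}]\label{fact:semantics}~
\begin{enumerate}
\item Every true $\Pi^0_2$ sentence holds in $\E_F$; a computable Skolem function realizes it without queries.
\item Let $\theta$ be primitive recursive.
Suppose that an algorithm turns every potential code into a total tree, and that this tree $F$-solves $\{m:\theta(\alpha\upto m)\}$ whenever the input is an actual code of $\alpha$.
Then $\forall\alpha\in\N^\N\,\exists m\ \theta(\alpha\upto m)$ holds in $\E_F$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Sections 4.7 and 7.8]{KKKN}}]\label{fact:principles}~
\begin{enumerate}
\item For $F={\sf C}_{1/2}$, the topos $\E_F$ satisfies $\pr{WLEM}$.
\item For $F=\Sigma_1\text{-}{\sf C}_{1/\om}+{\sf C}_{2/3}$, it satisfies $\pr{MP}+\pr{LLPO}+\pr{WLEM}_3$.
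For this $F$, there is a total computable $\varepsilon$ such that $\varphi_{\varepsilon(a)}=\alpha$ whenever $a$ is an actual code of $\alpha$.
\end{enumerate}
\end{fact}

\subsection{Failure of $\pr{HBT}$}
Fix $R$ and $(f_n)$ as in Theorem \ref{thm:ring}.
The totality of the ring operations and of $n\mapsto f_n$, the ring axioms, and Theorem \ref{thm:ring} (1) are true $\Pi^0_2$ sentences.
Such sentences hold in each $\E_F$, and also in the effective topos.

\begin{obs}\label{obs:strict}
In each $\E_F$ and in the effective topos, $R$ is a countable discrete ring, and the ideals $(f_0,\dots,f_n)$ of $R[X]$ form a strictly ascending chain.
\end{obs}

A {\em certificate} for a pause consists of its position, the coefficients of the required linear combinations, and the halting computations that check these equations.
Let $\theta(\tau)$ say that some number at most $|\tau|$ codes a certificate for a pause of $\tau$.
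This predicate is primitive recursive and passes to extensions of $\tau$.
In all the toposes above, ``$R$ is Noetherian'' is equivalent to
\[\forall\alpha\in\N^\N\,\exists m\ \theta(\alpha\upto m).\]

\begin{theorem}\label{thm:finite-oracle}
If $F$ has finitely many possible answers, then $R$ is Noetherian in $\E_F$.
\end{theorem}

\begin{proof}
Given a potential code $(\Upsilon_n)$, consider the following algorithm.
\begin{itemize}
\item Let $h(n)$ be the largest output on a leaf of $\Upsilon_n$.
\item Search for $m$ such that $\theta(\tau)$ holds for every string $\tau$ of length $m$ bounded by $h$.
\item Return the tree that outputs $m$ without making a query.
\end{itemize}

{\em Verification:}
\begin{itemize}
\item {\em Potential.}
Each $\Upsilon_n$ is well-founded and finitely branching, so it is finite and can be computed in full.
Hence $h$ is total computable.
By Theorem \ref{thm:ring} (2), each $\alpha\leq h$ has an initial segment that satisfies $\theta$.
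By compactness, the search ends.
\item {\em Actual.}
If the input is an actual code of $\alpha$, then $\alpha(n)$ is one of the outputs of $\Upsilon_n$.
Thus $\alpha\leq h$, and so $\theta(\alpha\upto m)$ holds.
\end{itemize}
The assertion follows from Fact \ref{fact:semantics} (2).
\end{proof}

\begin{theorem}\label{thm:markov-oracle}
The ring $R$ is Noetherian in the effective topos, and in $\E_F$ for $F=\Sigma_1\text{-}{\sf C}_{1/\om}+{\sf C}_{2/3}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:ring} (2), the search for the least $m$ with $\theta(\varphi_e\upto m)$ ends whenever $\varphi_e$ is total.
In the effective topos, $\N^\N$ consists of the total computable functions, realized by their indices.
So this search is the required realizer.

For $\E_F$, let $a$ be a potential code.
Compute an index $q$ of the set that enumerates the result, if any, of the search for $e=\varepsilon(a)$.
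Return the tree that puts the query $q$ to $\Sigma_1\text{-}{\sf C}_{1/\om}$ and outputs the answer.

{\em Verification:}
\begin{itemize}
\item {\em Potential.}
The index $q$ is always defined, and the tree has height one.
\item {\em Actual.}
If $a$ is an actual code of $\alpha$, then $\varphi_{\varepsilon(a)}=\alpha$ by Fact \ref{fact:principles} (2).
So $q$ enumerates a singleton $\{m\}$ with $\theta(\alpha\upto m)$.\qedhere
\end{itemize}
\end{proof}

\subsection{$\pr{LPO}$ and $\pr{HBT}$}
For the positive direction, we check that the usual proof goes through.

\begin{prop}\label{prop:lpo}
Over intuitionistic higher-order arithmetic, $\pr{LPO}$ implies $\pr{HBT}$.
\end{prop}

\begin{proof}
By $\pr{LPO}$ and unique choice, every arithmetical formula with function parameters is decidable.
So we may reason classically about such formulas.
Let $S$ be a countable discrete Noetherian ring.
\begin{itemize}
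\item Every decidable ideal $J$ of $S$ is finitely generated.
Indeed, this statement is arithmetical.
If it failed, we could let $g_n$ be the least element of $J\setminus(g_0,\dots,g_{n-1})$, and obtain a sequence that does not pause.
\item Let $\alpha$ be a sequence of lists in $S[X]$, and put $I=\gen{\alpha}$.
Let $J_d$ be the ideal of coefficients of $X^d$ in the members of $I$ of degree at most $d$.
The ideals $J_0\subseteq J_1\subseteq\cdots$ and their union are decidable, and hence finitely generated.
In particular, the union equals some $J_{d_0}$.
\item For each $d\leq d_0$, choose finitely many members of $I$ of degree at most $d$ whose coefficients of $X^d$ generate $J_d$.
By induction on the degree, these polynomials generate $I$.
They all lie in $\gen{\alpha\upto j}$ for some $j>0$, and then $\alpha$ pauses at $j$.\qedhere
\end{itemize}
\end{proof}

\subsection{Weak K\"onig's lemma}

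\begin{theorem}\label{thm:wkl}
There is an $\om$-model of ${\sf WKL}_0$ that contains an infinite strictly ascending sequence of ideals of $R[X]$, but no such sequence of ideals of $R$.
\end{theorem}

\begin{proof}
By iterating the relativized hyperimmune-free basis theorem of Jockusch--Soare \cite{JoSo72}, we obtain an $\om$-model $\mathcal{M}$ of ${\sf WKL}_0$ in which every function is computably bounded.
\begin{itemize}
\item Consider the sequences $I_0\subseteq I_1\subseteq\cdots$ of ideals of $R[X]$ with $f_n\in I_{n+1}\setminus I_n$ for all $n$.
They form a $\Pi^0_1$ subset of Cantor space, which is nonempty by Theorem \ref{thm:ring} (1).
So one of them lies in $\mathcal{M}$.
\item Suppose that $\mathcal{M}$ contains a strictly ascending sequence $(J_n)$ of ideals of $R$.
Let $g_n$ be the least element of $J_{n+1}\setminus J_n$.
The sequence of one-element lists $(g_n)$ lies in $\mathcal{M}$ and does not pause.
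This contradicts Theorem \ref{thm:ring} (2).\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $R$ from Theorem \ref{thm:ring}.
In each case below, Observation \ref{obs:strict} gives the strictly ascending chain in $R[X]$.
\begin{enumerate}
\item Consider the effective topos.
It satisfies $\pr{DC}+\pr{MP}+\pr{CT}_0$; see \cite{Hyl82,vO08}.
By Theorem \ref{thm:markov-oracle}, $R$ is Noetherian there.
\item Consider $\E_F$ for $F={\sf C}_{1/2}$.
Apply Fact \ref{fact:principles} (1) and Theorem \ref{thm:finite-oracle}.
\item Consider $\E_F$ for $F=\Sigma_1\text{-}{\sf C}_{1/\om}+{\sf C}_{2/3}$.
Apply Fact \ref{fact:principles} (2) and Theorem \ref{thm:markov-oracle}.
\end{enumerate}

If $\Gamma$ proves $\pr{LPO}$, then it proves $\pr{HBT}$ by Proposition \ref{prop:lpo}.
Suppose that it does not prove $\pr{LPO}$.
Then it contains neither $\pr{LEM}$ nor $\pr{LPO}$, and we use \eqref{eq:implications}.
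\begin{itemize}
\item If $\pr{MP}\notin\Gamma$, then every member of $\Gamma$ follows from $\pr{WLEM}$.
So $\Gamma$ holds in the topos for (2).
\item If $\pr{MP}\in\Gamma$, then $\Gamma$ contains neither $\pr{WLPO}$ nor $\pr{WLEM}$.
So every member of $\Gamma$ follows from $\pr{MP}+\pr{LLPO}+\pr{WLEM}_3$, and $\Gamma$ holds in the topos for (3).
\end{itemize}
In both cases, $\Gamma$ does not prove $\pr{HBT}$.
\end{proof}

\section{Future Works}

On the algebraic side, our polynomials $f_n$ have coefficients in a square-zero ideal, and the absorption lemma depends on treating this ideal separately from the variables.

\begin{question}
Can the ring in Theorem \ref{thm:ring} be an integral domain?
\end{question}

On the logical side, we have obtained dependent choice only in item (1) of Theorem \ref{thm:main}.
We have also not located the basis theorem exactly in classical reverse mathematics.

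\begin{question}
Can $\pr{DC}$ be added to items {\rm(2)} and {\rm(3)} of Theorem \ref{thm:main}?
\end{question}

\begin{question}
Does the basis theorem for countable rings, in the form refuted in Theorem \ref{thm:wkl}, imply ${\sf ACA}_0$ over ${\sf WKL}_0$?
\end{question}

\end{document}
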